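# The sharp threshold for pancyclicity of randomly perturbed graphs with small independence number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an $n$-vertex graph with minimum degree at least $d$ and independence number at most $a\le(1-\varepsilon)d$. We prove that $G\cup\mathbb G(n,p)$ is a.a.s. pancyclic when
$$p\ge\frac{(1+\varepsilon)\log\min\{a,n/d\}+\omega(1)}{nd}.$$
Both the leading constant and the condition on $a$ are asymptotically best possible. This strengthens three theorems of Aigner-Horev, Hefetz and Krivelevich, one of which was conditional on Chvátal's toughness conjecture. We also find the order of the Hamiltonicity threshold for $a\ge(1+\varepsilon)d$, with the sharp constant when $a/d\to\infty$.

## 1. Introduction

For positive integers $n,d,a$, let $\mathcal G(n,d,a)$ be the class of $n$-vertex graphs with $\delta(G)\ge d$ and $\alpha(G)\le a$. Throughout,
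$$M=n/d,\qquad m=\min\{a,M\}.$$
We ask how large $p$ must be for $G\cup\mathbb G(n,p)$ to be asymptotically almost surely (a.a.s.) Hamiltonian, or pancyclic, for every $G\in\mathcal G(n,d,a)$.

### Previous results

Bohman, Frieze and Martin [2] proved Hamiltonicity for $a<d^2/(2n)$ and $p=\omega(n\log M/d^3)$. The best results I know for small $a$ are due to Aigner-Horev, Hefetz and Krivelevich [1]. For suitable constants $c,C>0$, they prove pancyclicity in the following cases.

| Result in [1] | Hypotheses | Sufficient $p$ |
|---|---|---|
| Theorem 1(a) | $a\le cd^2/n$ and $d\ge Cn^{2/3}$ | $\max\{C\log M/(nd),\ \omega(n^{-2})\}$ |
| Theorem 2(a) | $d>C(a\log n)^2$ and $ad=O(n)$ | $C\log n\,\log(a\log n)/(nd)$ |
| Theorem 3(a) | $a\le cd$, **assuming** Chvátal's toughness conjecture [3] | $C\log n/(nd)$ |

The toughness conjecture remains open.

With no restriction on $a$, and with $d=o(n)$, Hahn-Klimroth, Maesaka, Mogge, Mohr and Parczyk [7] proved Hamiltonicity for $p\ge(6+o(1))\log M/n$. Ma and Yan [12] recently replaced $6$ by the optimal constant $1$.

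### New results

**Theorem 1.** For every $\varepsilon>0$ there is $C$ such that the following holds. If $G\in\mathcal G(n,d,a)$, $a\le(1-\varepsilon)d$ and
$$p\ge\frac{(1+\varepsilon)\log m+C}{nd},$$
then $G\cup\mathbb G(n,p)$ is pancyclic with probability at least $1-\varepsilon$.

Since $\varepsilon$ may be decreased, the conclusion holds a.a.s. whenever $pnd-(1+\varepsilon)\log m\to\infty$. Theorem 1 therefore implies all three results in the table. It needs no conjecture and no lower bound on $d$.

**Theorem 2.** For every $\varepsilon>0$ there is $C$ such that the following holds. If $G\in\mathcal G(n,d,a)$ and
$$p\ge\frac{(1+\varepsilon)\log^+(a/d)+C}{n},\qquad\text{where }\log^+x=\max\{\log x,0\},$$
then $G\cup\mathbb G(n,p)$ is Hamiltonian with probability at least $1-\varepsilon$.

The case $a=n$ gives the theorem of Ma and Yan. Constructions of the type used in [1] give matching lower bounds.

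**Proposition 3.** Fix $0<\varepsilon<1$ and suppose $a+d\le n$. In each of the following cases there is $G\in\mathcal G(n,d,a)$ such that $G\cup\mathbb G(n,p)$ is a.a.s. not Hamiltonian.

1. $d,m\to\infty$ and $p=(1-\varepsilon)\log m/(nd)$.
2. $a\to\infty$, $a/d\ge1+\Omega(1)$ and $p=(1-\varepsilon)\log(a/d)/n$.

Thus, for $d=o(n)$, $a\to\infty$ and $a+d\le n$, the Hamiltonicity threshold of the class $\mathcal G(n,d,a)$ is
$$
\begin{cases}
(1+o(1))\dfrac{\log m}{nd}&\text{if }a\le(1-\varepsilon)d,\\[2mm]
\Theta\Big(\dfrac{\log(a/d)}{n}\Big)&\text{if }a\ge(1+\varepsilon)d,\\[2mm]
(1+o(1))\dfrac{\log(a/d)}{n}&\text{if }a/d\to\infty.
\end{cases}
$$
In particular, Theorem 1 is false with $(1+\varepsilon)d$ in place of $(1-\varepsilon)d$. We do not determine the threshold in the window $a=(1+o(1))d$.

### Method and credit

We reveal the random edges in two stages. First we reveal only the vertices at which they start, and cover the graph by paths that mostly end at such vertices. Then we reveal the other ends and join the paths by rotations, using a sparse random reservoir. The rotations lose vertices, but we arrange that all lost vertices can be reinserted.

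Several ingredients are borrowed. Insertion is the argument of Chvátal and Erdős [4]. Rotations are due to Pósa [14], and keeping segments intact in order to rotate both ends appears, for example, in [8]. The halving argument in Lemma 6 follows Montgomery [13]. The union bound over the reservoir edges already used is a standard device, described in [10]. Section 7 uses the triangle chains of Draganić, Munhá Correia and Sudakov [6].

### Conventions

All graphs have vertices in $V=V(G)$, and $K_n$ is the complete graph on $V$. We write $+$ for adding edges. The notation $x\gg y$ means that $y>0$ is sufficiently small in terms of $x$ and all earlier constants. We may assume that $\varepsilon$ is small. Since $p\le1$ and $C$ is large, we may also assume that $n$ is large.

A *tour* is a Hamilton cycle of $K_n$. Let $h(H)$ be the least number of edges of a tour that lie outside $H$, and call a tour attaining this number *optimal*. Thus $h(H)=0$ exactly when $H$ is Hamiltonian.

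If $V$ can be partitioned into $t$ paths of $H$, then $h(H)\le t$. In a minimum such partition the first vertices of the paths are independent, so $h(H)\le\alpha(H)$.

## 2. Extending cycles

In this section $G\in\mathcal G(n,d,a)$, $a\le(1-\varepsilon)d$ and $\varepsilon d\ge2$. For every vertex $v$, fix a set $N_v$ of exactly $d$ neighbours of $v$ in $G$.

A *cycle system* $F$ is a family of vertex-disjoint cycles of $K_n$, each oriented arbitrarily. Write $c(F)$ for the number of cycles and $U(F)$ for the set of uncovered vertices.

**Switching.** Let $x\ne y$ be vertices of $F$, and let $Q$ be an $x$–$y$ path with nonempty interior in $U(F)$. Take edge-disjoint directed arcs of $F$ from $x$ to $z$ and from $y$ to $z'$, each with at least one edge. Delete their edges and interior vertices, and add $Q$ and the edge $zz'$. This replaces the one or two cycles containing $x,y$ by a single cycle.

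**Insertion.** Suppose that a connected subgraph of $G[U(F)]$ has more than $a$ neighbours on $F$. The successors of these neighbours span an edge of $G$. Switching with arcs of length one therefore covers more vertices, loses none, and adds only edges of $G$.

In particular, a vertex $v\in U(F)$ with $|N_v\cap U(F)|<\varepsilon d$ can be *inserted* on its own. Insertion does not increase the number of cycles or shorten any cycle.

**Lemma 4.** For every cycle system $F$, the graph $G+F$ has a 2-factor with at most $c(F)+|U(F)|/(\varepsilon d)$ cycles. Moreover, $G$ has a 2-factor whose cycles all have length greater than $\varepsilon d$.

*Proof.* Insert an uncovered vertex whenever possible. If none can be inserted, then $G[U(F)]$ has minimum degree at least $\varepsilon d$. It then contains a cycle of length greater than $\varepsilon d$, which we add to $F$. Repeat until every vertex is covered. For the second statement, start with $F=\emptyset$. ∎

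Consequently,
$$h(G)\le\min\{a,M/\varepsilon\}\le m/\varepsilon.\tag{1}$$

Call $W\subseteq V$ *disposable* if every nonempty $U\subseteq W$ contains a vertex $v$ with $|N_v\cap U|<\varepsilon d/2$.

**Lemma 5.**

(a) Suppose that a cycle $Z$ of $K_n$ misses only vertices of a disposable set $W$ and at most $\varepsilon d/2$ other vertices. Then $G+Z$ has cycles of all lengths from $|Z|$ to $n$.

(b) Among any $L$ disjoint vertex sets, each of size at most $\varepsilon d/20$, there are at least $\varepsilon L/16$ whose union is disposable.

*Proof.* (a) Let $U$ be the current uncovered set. If $U$ meets $W$, apply the definition to $U\cap W$ to find $v\in U$ with $|N_v\cap U|<\varepsilon d$. Otherwise every $v\in U$ has this property. So the missing vertices can be inserted one at a time.

(b) Choose each set independently with probability $\varepsilon/8$. For integers $j\ge0$, put
$$s_j=2^{-j}\varepsilon d/20,\qquad Y_j(v)=\sum_{A\text{ chosen}}\min\{|N_v\cap A|,s_j\}.$$
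Discard a chosen set if, for some $j$, more than $s_j/2$ of its vertices satisfy $Y_j(v)\ge\varepsilon d/2$.

Condition on a given set $A$ being chosen. For every $v\in A$,
$$\mathbb E\,e^{Y_j(v)/s_j}\le\exp\Big(1+(e-1)\frac{\varepsilon d}{8s_j}\Big)\le e^{1+5\cdot2^j}.$$
Hence $\mathbb P(Y_j(v)\ge\varepsilon d/2)\le e^{1-5\cdot2^j}$. By Markov's inequality, $A$ is discarded with probability at most $\sum_{j\ge0}2^{j+1}e^{1-5\cdot2^j}<1/2$. So in some outcome at least $\varepsilon L/16$ sets are retained.

Let $U$ be a nonempty subset of their union. Take a retained set $A$ maximising $|U\cap A|$, and $j$ with $s_j/2<|U\cap A|\le s_j$. By maximality, $|N_v\cap U|\le Y_j(v)$ for every $v$. Since $A$ was retained, some $v\in U\cap A$ has $Y_j(v)<\varepsilon d/2$. ∎

## 3. Rotations that lose vertices

Let $g,k$ be positive integers and let $P$ be an $x$–$y$ path in $K_n$ with $|P|$ vertices. Starting at $x$, cut $P$ into consecutive *pieces* of $g$ vertices, leaving fewer than $g$ vertices at the end. Put $L=\lfloor|P|/(12g)\rfloor$. Group the first $12L$ pieces into $4L$ consecutive *triples*, and group these into four consecutive *blocks* of $L$ triples.

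A graph $R$ is *joined along $P$* if it has an edge between the unions of any two disjoint families of $k$ pieces.

**Lemma 6.** Suppose that $R$ is joined along $P$. Designate at least $3k$ triples in each block as *sites*, and let $W$ be the union of the sites. For all but at most $80kgn$ pairs $(w,w')\in V(P)^2$, the graph $P+xw+yw'+R$ has a cycle $Z$ with the following properties.

1. At most $2\lceil\log_2k\rceil+1$ edges of $Z$ lie outside $P+xw+yw'$.
2. $Z$ misses at most $4g$ vertices of $V(P)\setminus W$. If $g=1$, then $V(Z)=V(P)$.
3. $Z$ contains every subpath of $P$ that avoids $W$ and has distance more than $2g$ along $P$ from both $w$ and $w'$.

*Proof.* If the first $g$ vertices of a path $Q$ form a piece, call this piece the *head* of $Q$. Suppose that a site $A$ is a subpath of $Q$ disjoint from the head. Suppose also that $uv\in R$, with $u$ in the head and $v$ in the middle piece of $A$.

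To *rotate at $A$*, delete the vertices before $u$, the vertices of the middle piece before $v$, and the edge entering $v$. Then add $uv$. The result is a path with the same last vertex, whose head is an outer piece of $A$. Only vertices and edges inside the old head or inside $A$ are deleted. If $g=1$, no vertex is deleted.

Put $q=\lceil\log_2k\rceil$ and fix a block $I$. We consider sequences of rotations at distinct sites of $I$. Call a piece $S$ outside $I$ *bad for $I$* if some path of $K_n$ with head $S$, containing $I$ as a subpath, reaches fewer than $k$ heads by sequences of at most $q$ such rotations.

**Claim.** Fewer than $k$ pieces are bad for $I$.

Otherwise, take $k$ witnessing paths with distinct heads. We show by induction on $j\le q$ that some at most $2^{q-j}$ of them together reach at least $k$ heads within $j$ rotations. This holds for $j=0$, and for $j=q$ it is a contradiction.

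Suppose it holds for some $j<q$. No head is the middle piece of a site of $I$. So for all but fewer than $k$ sites of $I$, an edge of $R$ joins the middle piece to one of the heads reached.

Consider such a site, and a sequence producing the corresponding head. If the sequence used the site, then an outer piece of the site has already been reached. If not, the site is still a subpath disjoint from the head, and we can rotate at it. Thus at least $2k$ heads are reached within $j+1$ rotations. Split the paths into two families of size at most $2^{q-j-1}$. One of the families reaches at least $k$ heads, which proves the claim.

Call a vertex *forbidden* if it lies within distance $3g$ along $P$ of $x$, of $y$, of a piece that is bad for some block, or of the first piece of a block. There are at most $4k\cdot7g+8g\le36kg$ forbidden vertices. Exclude the pairs that contain a forbidden vertex, and the pairs at distance at most $3g$. At most $80kgn$ pairs are excluded. Fix any other pair $(w,w')$.

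Add $xw$ to $P$ and delete the edge leading from $w$ towards $x$. In the resulting path, add $yw'$ and delete the edge leading from $w'$ towards $y$. The new path consists of three intervals of $P$, each with at least $3g$ vertices. Its ends are neighbours of $w$ and $w'$ on $P$. Delete fewer than $g$ vertices from each end, so that the path begins with a piece $S$ and ends with a piece $S'$. These pieces lie within distance $2g$ of $w$ and $w'$ respectively, so neither is bad for any block.

The vertices within distance $2g$ of $w$ meet at most one block, and the same holds for $w'$. So two blocks $I,I'$ are still subpaths and avoid $S\cup S'$. Say $I$ comes first. Cut the path at an edge between $I$ and $I'$, and regard $S$ and $S'$ as the heads of the two parts.

Each part reaches $k$ heads by at most $q$ rotations in its own block. These two families of heads are disjoint, so an edge of $R$ joins them. Perform the corresponding rotations, trim the two heads up to this edge, add the edge, and restore the cut edge. The resulting cycle has properties 1–3. ∎

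## 4. Ports and links, and the proof of Theorem 2

A *sprinkling of cost $\lambda$* gives each pair of vertices an independent Poisson$(\lambda)$ number of edges. Since $1-e^{-p}\le p$, independent sprinklings of total cost at most $p$ can be coupled so that their union, as a simple graph, lies in $\mathbb G(n,p)$.

A *batch of rate $\lambda$ on $A\subseteq V$* gives each vertex of $A$ an independent Poisson$(\lambda)$ number of *ports*. Each port has a *target* in $V$, and supplies an edge from its vertex to its target. Given the numbers of ports, the targets are independent, and each takes any given value with probability at most $2/n$. We generate batches in two ways.

- **Ordinary batches, of cost $2\lambda/n$.** Generate ports at all vertices, with uniform targets, and ignore loops. Unless stated otherwise, batches are ordinary and $A=V$.
- **Economical batches, of cost at most $\lambda/((1-2\eta)n)$.** These require $|A|\le2\eta n\le n/2$. Enlarge $A$ to a set $A'$ of size $\lfloor2\eta n\rfloor$ and take a fresh sprinkling of cost $\lambda/(n-|A'|)$. The ports at $v\in A$ are its edges to $V\setminus A'$, listed in random order.

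A *link* is a pair of ports at distinct vertices $x,y$. We treat it temporarily as an edge $xy$. Different links always use different ports, and links are always chosen without looking at targets.

Fix $G$, a graph $R$ called the *reservoir*, and parameters $\beta,D$. A Hamilton path $P$ of $K_n$, with ends $x,y$, is *closable* if, for all but at most $80\beta n^2$ pairs $(w,w')$, there is $R'\subseteq E(R)$ such that
$$|R'|\le D\quad\text{and}\quad G+P+xw+yw'+R'\text{ is Hamiltonian}.\tag{2}$$

**Realising links.** Let $H_0\supseteq G$ and let $J=\{e_1,\dots,e_j\}$ be a set of links. We construct graphs $H_i$, and write $\Gamma_i=H_i+e_{i+1}+\dots+e_j$. Step $i$ is as follows.

1. Take an optimal tour for $\Gamma_{i-1}$. If it contains $e_i$, *query* the path $P$ obtained by deleting $e_i$. *Abort* if $P$ is not closable.
2. Reveal the two targets of $e_i$, and add the two port edges to $H_{i-1}$.
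3. If a path was queried and (2) can be satisfied for these targets, also add one such set $R'$. Call the resulting graph $H_i$.

**Lemma 7.** Condition on $R$, $H_0$, the numbers of ports and $J$. For $z>0$, the probability that the procedure does not abort and $h(H_j)>h(H_0+J)+z$ is at most $320\beta j/z$.

*Proof.* We always have $h(\Gamma_i)\le h(\Gamma_{i-1})+1$. There is no increase if the tour avoids $e_i$. There is also none if (2) holds, because every edge of the new tour outside $\Gamma_i$ is an edge of $P$ outside $\Gamma_{i-1}$. So each step causes an increase with conditional probability at most $80\beta n^2(2/n)^2=320\beta$. Apply Markov's inequality. ∎

We also use the following fact, for $\eta\le1/20$.

$(*)$ If each trial in a sequence succeeds with conditional probability at least $1-4\eta$, then with probability at least $1-5\sqrt\eta$ there are $r$ successes among the first $\lfloor(1+\sqrt\eta)r\rfloor$ trials.

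This follows from Markov's inequality, since the expected number of failures before the $r$th success is at most $5\eta r$.

### Proof of Theorem 2

Choose $\varepsilon\gg\eta\gg1/K\gg\beta\gg1/C_0\gg1/C$. Put
$$\theta=e^{-(1-4\eta)K},\qquad k=\lfloor\beta n\rfloor,\qquad D=2\lceil\log_2k\rceil+1.$$
Let $R$ be a sprinkling of cost $C_0/n$. With probability at least $1-4^ne^{-C_0k^2/n}\ge1-\eta$, it has an edge between any two disjoint $k$-sets. Assume this. By Lemma 6, with $g=1$ and all triples as sites, every Hamilton path of $K_n$ is closable. Start with $H=G+R$, so that $h(H)\le\alpha(H)\le\min\{a,2k\}$.

**Reducing $h$ to $d$.** Suppose $t=h(H)\ge1$. Split an optimal tour into $t$ paths of $H$, and take an economical batch of rate $K$ on their ends. Call a path *good* if it has two distinct ports, one at each end. (For a one-vertex path this means two ports at that vertex.) The number $X$ of other paths satisfies $\mathbb EX\le(K+1)e^{-K}t$.

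Concatenate the good paths by links, and close the result by another link if $X=0$. This gives a set $J$ of at most $t$ links with $h(H+J)\le2X$. By Markov's inequality, $2X\le\theta t/2$ with probability at least $1-\eta$. By Lemma 7 with $z=\theta t/2$, this round reduces $h$ to at most $\theta t$ with probability at least $1-2\eta$.

Apply $(*)$ with $r=\lceil\log^+(a/d)/((1-4\eta)K)\rceil$. With probability at least $1-5\sqrt\eta$ we reach $h\le d$. The cost is at most $((1+\varepsilon)\log^+(a/d)+2K)/n$.

**Reducing $h$ to zero.** Suppose $t=h(H)\ge1$. Delete from an optimal tour an edge $xy\notin H$, obtaining an $x$–$y$ path. For each $G$-neighbour $z$ of $x$, a Pósa rotation gives a Hamilton path from the predecessor of $z$ to $y$, with at most $t-1$ edges outside $H$. There are at least $d$ such predecessors. A batch of rate $1/d$ puts a port at one of them with probability at least $1-1/e$.

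Fix that path, and treat its other end in the same way with a second batch. If both steps succeed, we have a link $e$ with $h(H+e)\le t-1$, and we realise it. This attempt costs $4/(nd)$ and decreases $h$ with probability at least $1/4$. By Markov's inequality, $\lceil4d/\eta\rceil$ attempts suffice with probability at least $1-\eta$. Their total cost is $O(1/(\eta n))$. ∎

## 5. One round of the main argument

In Sections 5 and 6 we prove Theorem 1 with "Hamiltonian" in place of "pancyclic". Choose constants, with $K_1$ an integer, such that
$$\varepsilon\gg\eta\gg\frac1{K_1}\gg\frac1K\gg\beta\gg\tau\gg\sigma\gg\xi\gg\frac1{C_0}\gg\frac1{d_0}\gg\frac1C.$$
For $d<d_0$ the claim follows from Theorem 2, so assume $d\ge d_0$. Put
$$\theta=e^{-(1-4\eta)K},\qquad\ell=\lceil(1-\eta)d\rceil.$$

**Lemma 8.** Let $H\supseteq G$ and $t=h(H)\ge1$. With probability at least $1-3\eta$, we can find a set $J$ of at most $3t$ links such that $h(H+J)\le\theta t/2$. The batches used have total cost at most $(1+3\eta)K/(nd)$ if $d\le\eta n$, and at most $3K/(nd)$ otherwise.

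*Proof.* By (1), $t\le d$ and $\varepsilon td\le n$. There are three phases, each of which fails with probability at most $\eta$.

**Phase 1: one long cycle.** Split an optimal tour into $t$ paths of $H$, and take a batch of rate $K_1/d$. From each path keep the part between its first and last vertices with ports. Discard the whole path if it has fewer than two such vertices.

The discarded set $U_0$ satisfies
$$\mathbb E|U_0|\le\frac{2t}{1-e^{-K_1/d}}\le\frac{4td}{K_1}.$$
So with probability at least $1-\eta$,
$$|U_0|\le\eta\varepsilon td\le\eta n.$$
Join the retained paths cyclically by at most $t$ links. This gives a cycle system $F$ consisting of one cycle, of length at least $\ell$.

**Phase 2: a 2-factor whose cycles have length at least $\ell$.** We repeatedly decrease the size of $U=U(F)$, using the first of the moves (a)–(d) that applies.

(a) If a component of $G[U]$ has more than $a$ neighbours on $F$, extend $F$ as in Section 2.

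(b) If $G[U]$ has a cycle of length at least $\ell$, add it to $F$.

Suppose that $U\ne\emptyset$ and neither move applies. Then $\delta(G[U])\ge\varepsilon d$. Take a longest path $v_0v_1\dots$ in $G[U]$, and let $Z$ be the cycle closed by the edge from $v_0$ to its last neighbour on this path. Then $|Z|>\varepsilon d$.

The predecessors of the neighbours of $v_0$ on the path lie on $Z$, and there are at least $\varepsilon d$ of them. Each is an end of a longest path in $G[U]$. An end of a longest path with $j\ge2$ neighbours in $U$ lies on a cycle of $G[U]$ of length at least $j+1$. As (b) does not apply, each of these predecessors therefore has at least $\eta d$ neighbours on $F$.

As (a) does not apply, all these neighbours lie in one set of size at most $d$. Apply inclusion–exclusion to $j=\lceil2/\eta\rceil$ of the predecessors. Two of them, $v$ and $v'$, have at least
$$\frac{j\eta d-d}{\binom j2}\ge\frac{\eta^2d}{3}$$
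common neighbours on $F$. Let $Q$ be a longest $v$–$v'$ arc of $Z$. It has more than $\varepsilon d/2$ vertices. For each common neighbour $x$, let $I_x$ consist of the $\lfloor\varepsilon d/8\rfloor$ vertices following $x$ on $F$.

(c) If some $I_x$ contains another common neighbour $y$, replace the arc from $x$ to $y$ by $xQy$.

(d) Otherwise the sets $I_x$ are pairwise disjoint. Take fresh batches of rate $1/d^2$ until one of them puts ports at vertices $z\in I_x$ and $z'\in I_y$, for some $x\ne y$. Switch using the path $xQy$ and the link $zz'$.

Moves (c) and (d) decrease $|U|$ by at least $\varepsilon d/4$. So (d) is used at most $4\eta t\le t\le d$ times.

In (d), the sets $I_x$ can be split into two groups, each covering at least $\eta^2\varepsilon d^2/100$ vertices. Each batch therefore succeeds with probability at least $(1-e^{-\eta^2\varepsilon/100})^2$. By Markov's inequality, $K_1d$ batches suffice for the whole phase with probability at least $1-\eta$. We allow no more than this.

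All cycles have length at least $\ell$ throughout, and only (b) increases their number. The final 2-factor $F$ thus satisfies $c(F)\le1+|U_0|/\ell<1+t$. Hence
$$c(F)\le t,\qquad c(F)\ell\le d+\eta n.\tag{3}$$

**Phase 3: joining the cycles.** Put $u=\lceil K/\sqrt{\log K}\rceil$ and $b=\lfloor\ell/u\rfloor$. In each cycle fix $u$ disjoint *cells* of $b$ consecutive vertices, and let $A$ be the union of all cells. Take a batch of rate $K/d$ on $A$. If $d\le\eta n$, make it economical, which (3) permits.

Call a cell *active* if at least two of its vertices have ports. The probability that a given cycle has no active cell is at most
$$\Big(\big(1+Kb/d\big)e^{-K(b-1)/d}\Big)^u\le(1+K/u)^u\,e^{-(1-2\eta)K}\le e^{-(1-3\eta)K}.$$
The last step uses $u\log(1+K/u)=o(K)$ as $K\to\infty$.

In every cycle that has an active cell, choose one uniformly at random. Let $W$ be the union of the chosen cells. Different cycles behave independently, and by symmetry each cell is chosen with probability at most $1/u$. So for every $v$, the variable $(u/d)|N_v\cap W|$ is a sum of independent $[0,1]$-valued variables, with mean at most $1$.

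Call $v\in A$ *heavy* if $|N_v\cap W|\ge\varepsilon d$. Chernoff's inequality gives
$$\mathbb P(v\text{ is heavy})\le\Big(\frac e{\varepsilon u}\Big)^{\varepsilon u}\le e^{-K},$$
because $(u\log u)/K\to\infty$ as $K\to\infty$.

In each chosen cell, delete the edges and interior vertices of an arc between two vertices with ports. This opens the corresponding cycles into paths. Join these paths, if there are any, into one cycle by at most $t$ links. Insert all deleted vertices that are not heavy, and then apply Lemma 4.

Let $J$ consist of all links from the three phases, so that $|J|\le3t$. We have found a 2-factor of $H+J$ with at most $1+X$ cycles, where
$$X=\#\{\text{cycles with no active cell}\}+\frac{\#\{\text{heavy vertices}\}}{\varepsilon d}.$$
If $X<1$, this 2-factor is a Hamilton cycle. So in all cases $h(H+J)\le2X$. Since $|A|\le td$,
$$\mathbb EX\le te^{-(1-3\eta)K}+te^{-K}/\varepsilon\le\eta\theta t/4.$$
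Hence $h(H+J)\le\theta t/2$ with probability at least $1-\eta$.

Phases 1 and 2 together cost $4K_1/(nd)$. Phase 3 costs at most $K/((1-2\eta)nd)$ if its batch is economical, and $2K/(nd)$ otherwise. This gives the stated bounds. ∎

## 6. Hamiltonicity in Theorem 1

### A preliminary reduction

We first show that, with probability at least $1-\eta$, a sprinkling of cost $C_0/(nd)$ gives a graph $G'\supseteq G$ with
$$t_0:=h(G')\le\min\{m/\varepsilon,\ \sigma M+3\}.\tag{4}$$
The first bound is (1). For the second, use Lemma 4 to partition $V$ into at most $M/\varepsilon$ paths of $G$, each with more than $\varepsilon d$ vertices. Call the first and the last $\lceil\xi d\rceil$ vertices of each path its two *zones*. Put $q=\lceil\sigma M/4\rceil$.

The probability that some two disjoint families of $q$ zones have no sprinkled edge between them is at most
$$4^{2M/\varepsilon}\exp(-C_0\sigma^2\xi^2M/16)\le\eta.$$
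Suppose there are no such families. While at least $2q$ paths remain, join two of them by an edge between their zones, discarding parts of these two zones. The new path still has an untouched zone at each end.

We finish with at most $\sigma M/2+2$ paths and at most $4\xi n/\varepsilon$ discarded vertices. Join the paths into one cycle of $K_n$ and apply Lemma 4. The resulting 2-factor has at most $1+\sigma M/2$ cycles, and at most $\sigma M/2+2$ edges outside $G'$. This proves (4). Fix such a graph $G'$.

### The reservoir

Let $R$ be a fresh sprinkling of cost $p_0=(\eta\log m+C_0)/(nd)$. Put
$$\mu=p_0n^2=M(\eta\log m+C_0),$$
$$g=\lfloor\beta d/2\rfloor,\qquad k=\lfloor\beta n/g\rfloor,\qquad D=2\lceil\log_2k\rceil+1.$$
Then $\beta n/2\le kg\le\beta n$, $n/g\le4M/\beta$ and $D\le3\log M+7$.

Let $P$ be any path of $K_n$ with at least $0.99n$ vertices. Each of its blocks has at least $n/(13g)$ triples. Group the triples in fours, taking one from each block. Each group has $12g\le\varepsilon d/20$ vertices. Applying Lemma 5(b) to the groups, we obtain
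$$\text{at least }\frac{\varepsilon n}{208g}\text{ sites in each block, such that the union of all sites is disposable.}\tag{5}$$
This number exceeds $3k$. By Lemmas 6 and 5(a), a Hamilton path $P$ is therefore closable whenever $R$ is joined along it. So for each fixed Hamilton path $P$ of $K_n$,
$$\mathbb P(P\text{ is not closable})\le4^{n/g}e^{-p_0k^2g^2}\le e^{-\beta^2\mu/5}.\tag{6}$$

### The process

Put
$$r=\Big\lfloor\frac{\log(m/\varepsilon)}{(1-4\eta)K}\Big\rfloor+1,$$
and run $\lfloor(1+\sqrt\eta)r\rfloor$ rounds. Generate in advance, independently of $R$, the sprinklings for all rounds and the auxiliary randomness for ordering ports and choosing cells. Call all of this the *seed*. Every other choice is made by a fixed deterministic rule.

At the start of a round, $H$ consists of $G'$, all sprinklings of earlier rounds, and the reservoir edges retained so far. Let $t=h(H)$. If $t=0$, the round succeeds. Otherwise, apply Lemma 8 and, if it provides the links, realise them.

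The round *succeeds* if the resulting graph has $h\le\theta t$. In that case we retain the reservoir edges chosen during the round. If it does not succeed, we retain only those from earlier rounds. In particular, $t$ never increases from one round to the next.

Condition on $R$ and on earlier rounds. By Lemma 8, and Lemma 7 with $z=\theta t/2$, a round succeeds or aborts with probability at least
$$1-3\eta-1920\beta/\theta\ge1-4\eta.$$
Since $\theta^rt_0<1$, fact $(*)$ shows that with probability at least $1-5\sqrt\eta$ the process either aborts or produces a Hamiltonian graph.

### The process is unlikely to abort

At any time, the number of reservoir edges that have been retained, or chosen in the current round, is at most
$$3Dt_0(1+\theta+\theta^2+\cdots)\le6Dt_0.$$
By (4),
$$t_0\log M=t_0\log m+t_0\log(M/m)\le(\sigma M+3)\log m+M/\varepsilon.$$
Using $\log m\le M$ and $t_0\le M/\varepsilon$, we get
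$$6Dt_0\le18\sigma M\log m+114M/\varepsilon\le\tau\mu.$$

Now fix the seed, so that only $R$ is random. A queried path is determined by the following data:

- the number of the round and the number of the step, for which there are at most $\mu^2$ possibilities;
- the set $R_1$ of reservoir edges retained at the start of the round;
- the set $R_2$ consisting of $R_1$ and the reservoir edges chosen so far in this round.

Indeed, the round number and $R_1$ determine $H$, and hence the links and their targets. The step number and $R_2$ then determine the graph whose optimal tour is taken.

For fixed data the path is fixed. The event that it is not closable is decreasing in $R$, while the event $R_2\subseteq E(R)$ is increasing. By Harris's inequality and (6), both occur with probability at most $p_0^{|R_2|}e^{-\beta^2\mu/5}$. Therefore
$$\mathbb P(\text{abort})\le\mu^2\sum_{s\le\tau\mu}\frac{(2p_0n^2)^s}{s!}\,e^{-\beta^2\mu/5}\le\mu^2\Big(\frac{2e}\tau\Big)^{\tau\mu}e^{-\beta^2\mu/5}\le\eta,$$
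since $\beta\gg\tau$ and $\mu\ge C_0$.

We thus obtain a Hamiltonian graph with probability at least $1-2\eta-5\sqrt\eta\ge1-\varepsilon$. If $d\le\eta n$, the total cost is at most
$$\frac{2C_0+\eta\log m+(1+\sqrt\eta)(1+3\eta)rK}{nd}\le\frac{(1+\varepsilon)\log m+C}{nd}.$$
If $d>\eta n$, then $m<1/\eta$, there is only one round, and the total cost is at most $C/(nd)$. This proves Hamiltonicity in Theorem 1. ∎

## 7. All cycle lengths

We use the following known results, in which $c_0,c_1>0$ are absolute constants.

- **(P1)** [9] A Hamiltonian graph with $\delta\ge600\alpha$ is pancyclic.
- **(P2)** [5] A Hamiltonian graph with at least $c_0\alpha^2$ vertices is pancyclic.
- **(P3)** [11, Lemma 2.3] If $\delta>\alpha$ and $\alpha$ is sufficiently large, the graph has cycles of all lengths from $3$ to $c_1\alpha$.
- **(P4)** [6, Lemmas 2.8 and 2.9] Let $Q$ be a path with $j$ vertices in an $N$-vertex graph. If $j>20N/\delta$, some path with the same ends is shorter than $Q$ by at least $1$ and at most $20N/\delta$. If $j>4\alpha$, some path with the same ends is shorter than $Q$ by at least $1$ and at most $\lceil20\alpha^2/j\rceil$.

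By Section 6, (P1) and (P2), we may assume that $\alpha(G)>d/600$ and $n<c_0d^2$. In particular, $d$ is large. Choose new constants
$$\varepsilon,\ c_1,\ 1/c_0\ \gg\ \xi\gg\beta\gg1/K\gg1/C,$$
and put $r=\lfloor\xi d\rfloor$. By (P3), $G$ has cycles of all lengths from $3$ to $8r$.

**A chain of triangles.** Greedily construct a path $T^+=v_0\dots v_{4r}$ in $G$ with all the chords $v_{2i}v_{2i+2}$. This is possible because the current last vertex always has more than $a$ unused neighbours, and these span an edge. Let $T=v_{2r}\dots v_{4r}$. Using the chords, any cycle containing $T$ can be shortened by any amount from $0$ to $r$.

Apply the Hamiltonicity result, with $\varepsilon/10$, to $G-V(T^+)$. This graph has at least $(1-5\xi)n$ vertices and minimum degree at least $(1-5\xi)d$. So the cost is at most $((1+\varepsilon)\log m+K)/(nd)$. Since $v_{4r}$ has a neighbour outside $T^+$, with probability at least $1-\varepsilon/10$ we obtain a Hamilton path $P_0$ that starts with $T^+$.

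The remaining steps have total cost $O(K/(nd))$ and total failure probability $O(\xi)$.

**A long cycle through $T$.** With probability at least $1-\xi$, a batch of rate $K/d$ puts a port among the first $r$ vertices of $P_0$ and another among the last $r$. Let $P$ be the subpath between these ports.

Define $g,k$ as in Section 6, and choose sites for $P$ by (5). Discard the at most $3\xi n/g$ sites that meet $T$. At least $3k$ sites remain in each block. As in (6), a fresh sprinkling of cost $K/(nd)$ is joined along $P$ with probability at least $1-\xi$.

With probability $1-O(\xi)$, the two targets lie on $P$, have distance more than $2g$ from $T$, and form a pair to which Lemma 6 applies. We then get a cycle $Z\supseteq T$. It misses only vertices of a disposable set and at most $2r+4g\le\varepsilon d/2$ others. By Lemma 5(a), all lengths from $|Z|$ to $n$ occur.

**Shortening $Z$.** Delete the interior of $T$ from the current graph. What remains has minimum degree at least $d/2$ and independence number at most $d$. In this graph, apply (P4) repeatedly to the arc of $Z$ complementary to $T$. As long as each step shortens the path by at most $r$, the chords of $T$ supply all intermediate cycle lengths.

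If $n\le\xi d^2/100$, the first part of (P4) allows this until the path has at most $r$ vertices. All lengths from $2r$ to $n$ then occur, and we are done.

Otherwise, the second part of (P4) allows it until the path has fewer than $50d/\xi$ vertices. It remains to find the lengths in $[8r,51d/\xi]$, under the assumption
$$\xi d^2/100<n<c_0d^2.$$

**The remaining lengths.** Put $s=\lfloor r/10\rfloor$ and $q=\lfloor\xi d/200\rfloor$, so that $3q\le s$. Let $A$ consist of the first $s$ vertices of $P_0$. For each multiple $j$ of $s$ in $[7r,52d/\xi]$, let $B_j$ consist of the vertices of $P_0$ in positions $j-s+1,\dots,j$. There are $O(\xi^{-2})$ such sets.

Any $n/2$ vertices of $G$ span a star with at least $n/(2a)\ge q$ vertices. Also $q^2\le n/4$ and $52d/\xi\le n/4$. So we can greedily find $q$ disjoint stars of $G$, each with $q$ vertices, avoiding the first $52d/\xi$ vertices of $P_0$.

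Take a fresh sprinkling of cost $K/(nd)$. Pairs of stars are joined independently, each with probability $1-e^{-Kq^2/(nd)}\ge10/q$. By the Erdős–Rényi giant component theorem, with probability at least $1-\xi$ some $q/2$ or more of the stars have a connected union $X$. Any two vertices of $X$ are joined inside $X$ by a path with at most $3q\le s$ vertices.

Each of the sets $A$ and $B_j$ fails to send an edge to $X$ with probability at most $e^{-Ksq^2/(2nd)}$. So all of them send such an edge with probability at least $1-\xi$.

For each $j$ we now have a cycle containing $T$, whose length lies in $[j-2s,j+s]$. Using the chords of $T$, we obtain all lengths in $[j-9s,j-2s]$. These intervals cover $[8r,51d/\xi]$, which completes the proof of Theorem 1. ∎

## 8. Proof of Proposition 3

**Case 1.** Put $j=\min\{a,\lfloor n/(d+1)\rfloor\}=(1+o(1))m$. Let $G$ consist of $j-1$ disjoint copies of $K_{d+1}$ and a clique on the remaining vertices. Then $G\in\mathcal G(n,d,a)$.

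Let $Y$ count those of the first $j-1$ cliques that no random edge leaves. Then
$$\mathbb EY\ge(j-1)(1-p)^{(d+1)n}=m^{\varepsilon+o(1)}\to\infty.$$
For two of these cliques, the probability that both are counted exceeds the product of their individual probabilities by the factor
$$(1-p)^{-(d+1)^2}=e^{O(\log m/m)}=1+o(1).$$
By Chebyshev's inequality, a.a.s. $Y>0$, and the perturbed graph is disconnected.

**Case 2.** Take an independent set $I$ of size $a-1$ and a clique on the other $n-a+1\ge d+1$ vertices. Join $I$ completely to a set $S$ of $d$ vertices of the clique. The resulting graph lies in $\mathcal G(n,d,a)$.

Let $Y$ count the vertices of $I$ that are isolated in $\mathbb G(n,p)$. Then
$$\mathbb EY=(1+o(1))\,d\,(a/d)^\varepsilon\to\infty,\qquad\operatorname{Var}Y\le\mathbb EY+\frac p{1-p}(\mathbb EY)^2.$$
So a.a.s. $Y>d$. Deleting $S$ then leaves more than $|S|$ components, so the perturbed graph is not Hamiltonian. ∎

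## References

[1] E. Aigner-Horev, D. Hefetz and M. Krivelevich, Cycle lengths in randomly perturbed graphs, arXiv:2206.12210.

[2] T. Bohman, A. Frieze and R. Martin, How many random edges make a dense graph Hamiltonian?, *Random Structures Algorithms* 22 (2003), 33–42.

[3] V. Chvátal, Tough graphs and Hamiltonian circuits, *Discrete Math.* 5 (1973), 215–228.

[4] V. Chvátal and P. Erdős, A note on Hamiltonian circuits, *Discrete Math.* 2 (1972), 111–113.

[5] N. Draganić, D. Munhá Correia and B. Sudakov, Pancyclicity of Hamiltonian graphs, arXiv:2209.03325.

[6] N. Draganić, D. Munhá Correia and B. Sudakov, Chvátal–Erdős condition for pancyclicity, arXiv:2301.10190.

[7] M. Hahn-Klimroth, G. S. Maesaka, Y. Mogge, S. Mohr and O. Parczyk, Random perturbation of sparse graphs, *Electron. J. Combin.* 28(2) (2021), Paper 2.26.

[8] D. Hefetz, M. Krivelevich and T. Szabó, Hamilton cycles in highly connected and expanding graphs, *Combinatorica* 29 (2009), 547–568.

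[9] P. Keevash and B. Sudakov, Pancyclicity of Hamiltonian and highly connected graphs, *J. Combin. Theory Ser. B* 100 (2010), 456–467.

[10] M. Krivelevich, Long paths and Hamiltonicity in random graphs, in *Random Graphs, Geometry and Asymptotic Structure*, Cambridge University Press, 2016, 4–27.

[11] S. Letzter, Pancyclicity of highly connected graphs, arXiv:2306.12579.

[12] G. Ma and Z. Yan, Sharp threshold for Hamilton cycles in randomly perturbed sparse graphs, arXiv:2605.29553.

[13] R. Montgomery, Spanning trees in random graphs, *Adv. Math.* 356 (2019), 106793.

[14] L. Pósa, Hamiltonian circuits in random graphs, *Discrete Math.* 14 (1976), 359–364.
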